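# A short proof of the Li–Zhang theorem on stable minimal hypersurfaces in a homeomorphic $S^4$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Zhang proved that certain weakly mean convex domains of positive scalar curvature in a homeomorphic $S^4$ contain a stable minimal $S^3$ or $\#^k(S^1\times S^2)$. We give a short proof of the full theorem. The main observation is that a smallest perimeter minimizer in a universal cover does not overlap its deck translates. This gives both the embeddedness of the projected hypersurface and the required control of the fundamental group. A doubling argument removes Floer theory from the topological step.

## 1. Introduction

Manifolds are smooth and hypersurfaces are embedded. A *domain* is a closed subset that is a codimension-zero submanifold with smooth boundary. It is *weakly mean convex* if the mean curvature vector of its boundary points inward or vanishes at each point. We write $|M|$ for area and set $\#^0(S^1\times S^2)=S^3$. A two-sided minimal hypersurface $M$ is *stable* if

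$$\int_M|\nabla f|^2\ \ge\ \int_M\big(|A|^2+\operatorname{Ric}(\nu,\nu)\big)f^2\qquad\text{for all }f\in C_c^\infty(M).\tag{1}$$

**Theorem 1** (Li–Zhang [LZ, Theorem 1.2 and Remark 1.1]). *Let $\Sigma$ be a smooth manifold homeomorphic to $S^4$. Let $X\subset\Sigma$ be a compact connected domain whose complement has at least two components, one of them simply connected. Let $g$ be a metric of positive scalar curvature on $X$ for which $X$ is weakly mean convex. Then $X$ contains a two-sided embedded stable minimal hypersurface diffeomorphic to $\#^k(S^1\times S^2)$ for some $k\ge0$.*

As in [LZ], the hypersurface may be a component of $\partial X$.

### Previous work

The only proof of Theorem 1 that I know of is the one in [LZ]. Extending an idea of White [W], Li and Zhang take a stable minimal hypersurface nearest to the simply connected complementary region. They use a covering space to show that it bounds a simply connected domain. They then attach 3-handles and, following Chodosh, Maximo and Mukherjee [CMM], exclude Poincaré sphere summands using a Floer-theoretic invariant and a theorem of Taubes.

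### What is new

The contribution of this paper is the proof. It keeps the nearest hypersurface, the passage to a cover, the 3-handles and Taubes's theorem. The other steps are replaced as follows.

| Step | In [LZ] | Here |
|---|---|---|
| Minimizing in a noncompact cover | A duality lemma, Thom forms, an exhaustion with deformed metrics, and inductive recovery of components | The direct method for sets of finite perimeter |
| Obtaining an embedded hypersurface downstairs | A second minimization, with an immersed hypersurface as barrier | The projection is already embedded, by inequality (2) |
| Obtaining a connected hypersurface | An induction over complementary regions | It is connected from the start |
| Excluding Poincaré summands | A Floer-theoretic homomorphism, then Taubes's theorem for $aP\,\#\,a(-P)$ for all $a$ | One doubling, then Taubes's theorem for $P\#(-P)$ only |

Our use of (2) is borrowed from the theory of isolating cuts in graphs [DJPSY, LP]. It is also related to the classical cut-and-paste arguments for least area surfaces in covers [FHS].

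No result of [LZ] or [CMM] is used. Apart from standard minimal hypersurface theory and algebraic topology, the inputs are the three theorems listed in Section 4, all of which [LZ] also uses.

## 2. Standard facts

In this section the ambient dimension is between $3$ and $7$.

**(F1) Separation.** In a closed simply connected manifold, every closed connected hypersurface is two-sided and has exactly two complementary components, by mod 2 intersection theory. Hence the dual graph of any closed hypersurface is a tree. (Its vertices are the complementary regions and its edges are the components of the hypersurface.) In particular, if a closed hypersurface separates two points, then one of its components does.

**(F2) Maximum principle and monotonicity.** A minimal hypersurface that lies in a weakly mean convex domain and touches its boundary coincides with that boundary near the point of contact [GT]. A properly embedded minimal hypersurface has area at least $c(r)>0$ in each small ball of radius $r$ centered on it. The constant and the allowed radii depend only on the local ambient geometry [Si, §17].

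**(F3) Compactness** ([SS]; see also [Sh]). In a closed Riemannian manifold, a sequence of closed connected stable minimal hypersurfaces of bounded area has a subsequence converging smoothly, with finite multiplicity, to a closed connected embedded minimal hypersurface.

If the limit is two-sided, the sheets over it are globally ordered by height, so connectedness forces multiplicity one. The hypersurfaces are then eventually graphs over the limit, and (1) passes to the limit.

**(F4) Perimeter** [M, Chapter 12]. We consider measurable sets up to null sets. A sequence of sets of bounded perimeter subconverges in $L^1_{\rm loc}$, and perimeter is lower semicontinuous under this convergence. Perimeter is unchanged by taking complements and satisfies
$$\operatorname{Per}(E\cap F)+\operatorname{Per}(E\cup F)\le \operatorname{Per}(E)+\operatorname{Per}(F).$$
Replacing $F$ by its complement gives

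$$\operatorname{Per}(E\setminus F)+\operatorname{Per}(F\setminus E)\le \operatorname{Per}(E)+\operatorname{Per}(F).\tag{2}$$

**(F5) Regularity between barriers.** Let $K\subset\operatorname{int}L$ be domains in a Riemannian manifold without boundary, with $L\setminus\operatorname{int}K$ weakly mean convex. Suppose $E$ has finite perimeter and minimizes perimeter subject to $K\subset E\subset L$. Then, up to a null set, $E$ is a domain whose boundary is a stable minimal hypersurface.

We recall why weak mean convexity suffices. By [HI, Theorem 1.3], applied locally to $E$ or its complement, $\partial E$ is $C^{1,1}$, and it is smooth and minimal away from $\partial K\cup\partial L$. Near a contact point, write $\partial E$ as the graph of a function $u\ge0$ over the barrier. Upward variations are allowed, so $u$ is a supersolution of the minimal surface equation. Mean convexity says that $0$ is a subsolution. The strong maximum principle [GT, Theorem 9.6] gives $u\equiv0$ near the point, so $u$ is a smooth solution there.

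Each component of $\partial E$ therefore either avoids the barriers or is a component of them. In both cases it minimizes area on at least one side. This gives (1) for $f\ge0$, and replacing $f$ by $|f|$ gives (1) in general.

## 3. A stable minimal hypersurface with a simply connected side

This section makes no assumption on scalar curvature.

**Proposition 2.** *Let $\Sigma$ be a closed simply connected manifold of dimension between $3$ and $7$. Let $X\subset\Sigma$ be a compact connected domain, with a metric for which it is weakly mean convex. Let $D$ and $D'$ be the closures of two distinct components of $\Sigma\setminus X$, with $D$ simply connected.*

*Then $X$ contains a closed connected two-sided stable minimal hypersurface that separates $\operatorname{int}D$ from $\operatorname{int}D'$, and whose closed side containing $D$ is simply connected.*

**Proof.** Extend the metric arbitrarily to $\Sigma$. Since $X$ is connected, (F1) shows that $Y=\partial D$ and $Z=\partial D'$ are connected. Fix $p\in\operatorname{int}D$ and $q\in\operatorname{int}D'$.

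Call a closed connected hypersurface $M\subset X$ a *cut* if it separates $p$ from $q$. Write $B(M)\subset\Sigma$ for its closed side containing $p$, so that $D\subset B(M)$. The components of $\partial X$ that are cuts are exactly $Y$ and $Z$.

Let $\mathcal S$ be the set of stable minimal cuts of area at most $|Y|$. If $Y\in\mathcal S$ we are done, since $B(Y)=D$. So assume $Y\notin\mathcal S$.

**Step 1: the nearest cut.** Choose $M\in\mathcal S\cup\{Z\}$ minimizing the volume of $B(M)$, and put $B=B(M)$. The minimum is attained because, by (F1) and (F3), the possibly empty set $\mathcal S$ is compact under smooth graphical convergence. We will show that $M\in\mathcal S$ and $\pi_1(B)=1$.

By (F2), either $M=Z$ or $M\subset\operatorname{int}X$. In both cases $\Omega=B\cap X$ is a compact weakly mean convex domain, and $Y$ and $M$ are distinct components of its boundary.

Enlarge $B$ by an open exterior collar to get $B^+$. Let $\pi:N\to B^+$ be the universal cover, with the lifted metric and deck group $G\cong\pi_1(B)$. Put $\widetilde B=\pi^{-1}(B)$ and $\widetilde\Omega=\pi^{-1}(\Omega)$. Since $D$ is simply connected, $\pi^{-1}(D)$ is a disjoint union of copies $\gamma D_0$ of $D$, one for each $\gamma\in G$.

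**Step 2: a minimizer that does not overlap its translates.** Call a measurable set $E\subset N$ *admissible* if, up to null sets,
$$D_0\subset E\subset D_0\cup\widetilde\Omega .$$
This condition is closed under $L^1_{\rm loc}$ convergence, and $D_0$ is admissible with perimeter $|Y|$. By (F4), the admissible sets of least perimeter in $N$ form a nonempty family that is compact in $L^1_{\rm loc}$. Fix a finite measure $\mu$ on $N$ with smooth positive density, and choose $E$ in this family with $\mu(E)$ least. We claim that

$$E\cap\gamma E\ \text{ is a null set for every }\gamma\in G\setminus\{1\}.\tag{3}$$

The sets $\gamma^{\pm1}E$ meet $D_0$ in null sets, so $E\setminus\gamma E$ and $E\setminus\gamma^{-1}E$ are admissible. The isometry $\gamma$ carries the second of these to $\gamma E\setminus E$. By (2),
$$\operatorname{Per}(E\setminus\gamma E)+\operatorname{Per}(E\setminus\gamma^{-1}E)\le 2\operatorname{Per}(E).$$
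Hence both sets have least perimeter. The choice of $E$ gives $\mu(E\setminus\gamma E)\ge\mu(E)$, which proves (3).

**Step 3: the boundary projects to an embedded hypersurface.** Apply (F5) with $K=D_0$ and $L=D_0\cup\widetilde\Omega$. We may take $E$ to be a domain whose boundary $\partial E\subset\widetilde\Omega$ is stable and minimal, with $|\partial E|\le|Y|$.

Since $\Omega$ is compact, the lower area bound in (F2) holds uniformly on $\widetilde\Omega$ for a fixed small $r$. A maximal $2r$-separated subset of $\partial E$ is therefore finite, so $\partial E$ is compact.

By (3), two translates of $\partial E$ can meet only by touching without crossing. By (F2) they then coincide near the common point. Hence
$$S=\pi(\partial E)\subset\Omega$$
is a closed embedded minimal hypersurface, and $\partial E\to S$ is a finite covering. Thus $|S|\le|Y|$. Lifting test functions in (1) shows that each component of $S$ is stable.

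**Step 4: $M$ is a component of $S$.** Any path from $p$ to $q$ has an initial segment in $B$ that ends on $M$. Lift this segment starting in $D_0$. The lift starts in $\operatorname{int}E$ and ends on $\partial\widetilde B$, which is disjoint from $\operatorname{int}E$. It therefore meets $\partial E$.

So $S$ separates $p$ from $q$. By (F1) some component $M'$ of $S$ does too, and $M'\in\mathcal S$ by Step 3. The connected set $\Sigma\setminus B$ contains $q$ and misses $M'$, so $B(M')\subset B$. The choice of $M$ forces $B(M')=B$, that is, $M'=M$. In particular $M\in\mathcal S$.

**Step 5: $B$ is simply connected.** By Step 4, some component $\widetilde M$ of $\partial E$ covers $M$. Since $E\subset\widetilde B$ and $\widetilde M\subset\partial\widetilde B$, the domains $E$ and $\widetilde B$ coincide near each point of $\widetilde M$.

A loop in $M$ lifts to a path in $\widetilde M$ from some point $x$ to a translate $\gamma x$. Near $\gamma x$, both $E$ and $\gamma E$ coincide with $\widetilde B$. So $\gamma=1$ by (3). Hence $\pi_1(M)\to\pi_1(B)$ is trivial.

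Let $C$ be the other closed side of $M$. The identity of $\pi_1(B)$ and the trivial homomorphism $\pi_1(C)\to\pi_1(B)$ agree on $\pi_1(M)$. By van Kampen's theorem they induce a surjection $\pi_1(\Sigma)\to\pi_1(B)$. Therefore $\pi_1(B)=1$. ∎

## 4. Identifying the hypersurface

Let $P$ be the Poincaré homology sphere. Homology has integer coefficients. We use three known theorems.

**(T1)** A closed two-sided stable minimal hypersurface in a 4-manifold of positive scalar curvature admits a metric of positive scalar curvature (Schoen–Yau [SY]).

**(T2)** A closed connected orientable 3-manifold of positive scalar curvature is a connected sum of spherical space forms and copies of $S^1\times S^2$ (Perelman [Pe], after Schoen–Yau and Gromov–Lawson [GL]). The only spherical space forms with $H_1=0$ are $S^3$ and $P$ (see [K, Theorem 2]).

**(T3)** The manifold $P\#(-P)$ does not bound a compact contractible smooth 4-manifold (Taubes [T, Proposition 1.7]).

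**Proposition 3.** *Let $B$ be a compact simply connected 4-manifold whose intersection form on $H_2(B)$ is zero. Suppose that $M=\partial B$ is nonempty and connected, and admits positive scalar curvature. Then $M\cong\#^k(S^1\times S^2)$ for some $k\ge 0$.*

**Proof.** By (T2), $M=Q\,\#\,\big(\#^k(S^1\times S^2)\big)$, where $Q$ is a connected sum of spherical space forms. Attach a 3-handle to $B$ along a sphere $\{*\}\times S^2$ in each of the last $k$ summands. The result $W$ is simply connected and has boundary $Q$. The map $H_2(B)\to H_2(W)$ is onto, so the intersection form of $W$ is zero.

Since $H_1(Q)$ is finite, $H_2(Q)\cong H^1(Q)=0$. We thus have an exact sequence
$$0\to H_2(W)\xrightarrow{\ j\ }H_2(W,Q)\to H_1(Q)\to0 .$$
Under the identifications $H_2(W,Q)\cong H^2(W)\cong\operatorname{Hom}(H_2(W),\mathbb Z)$, the map $j$ is the adjoint of the intersection form, so $j=0$. It follows in turn that $H_2(W)$, $H_2(W,Q)$ and $H_1(Q)$ vanish. Also $H_3(W)\cong H^1(W,Q)=0$. Hence $W$ is contractible, and by (T2) every nontrivial summand of $Q$ is a Poincaré sphere.

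Suppose there is such a summand, so that $Q=P\#Q'$ for a suitable orientation of $P$. Write $Q=P_0\cup_{S^2}Q'_0$, where the subscript denotes removal of an open ball. Since $Q'$ is a homology sphere, $Q_0'$ is acyclic. Glue two copies of $W$ by the identity on $Q'_0$ and smooth the corners:
$$V=W\cup_{Q'_0}(-W).$$
By van Kampen and Mayer–Vietoris, $V$ is simply connected and acyclic, hence contractible. Its boundary is $P_0\cup_{S^2}(-P_0)=P\#(-P)$, contradicting (T3). So $Q\cong S^3$. ∎

**Proof of Theorem 1.** Proposition 2 gives a closed connected two-sided stable minimal hypersurface $M\subset X$ that bounds a simply connected domain $B\subset\Sigma$. Intersection numbers in $B$ can be computed in $\Sigma$, and $H_2(\Sigma)=0$, so they vanish. By (T1), $M$ admits positive scalar curvature. Proposition 3 gives $M\cong\#^k(S^1\times S^2)$. ∎

## 5. Remarks

**The bi-Ricci case.** If $g$ also has positive bi-Ricci curvature, then $\pi_1(M)$ is finite by Shen–Ye [ShY]. Hence $k=0$ and $M\cong S^3$, which recovers [LZ, Theorem 1.4].

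**The remaining gauge-theoretic input is necessary.** Theorem 1 implies (T3), so any proof of it must use or reprove that statement. Suppose $P\#(-P)$ bounded a compact contractible smooth 4-manifold. Its double $\Sigma$ would be homeomorphic to $S^4$ by Freedman [F]. Give a bicollar $X=(P\#(-P))\times[0,1]\subset\Sigma$ a product metric of positive scalar curvature. It satisfies the hypotheses of Theorem 1. But by the maximum principle its only closed connected minimal hypersurfaces are the slices, contradicting the conclusion.

**Scope.** Li and Zhang also prove auxiliary results of independent interest, including a $\pi_1$-surjectivity statement for general mean convex manifolds and the homeomorphism type of $B$. These are not part of Theorem 1, and we neither use nor reprove them.

## References

[CMM] O. Chodosh, D. Maximo, A. Mukherjee, *Complete Riemannian 4-manifolds with uniformly positive scalar curvature*, arXiv:2407.05574.

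[DJPSY] E. Dahlhaus, D. Johnson, C. Papadimitriou, P. Seymour, M. Yannakakis, *The complexity of multiterminal cuts*, SIAM J. Comput. 23 (1994), 864–894.

[F] M. Freedman, *The topology of four-dimensional manifolds*, J. Differential Geom. 17 (1982), 357–453.

[FHS] M. Freedman, J. Hass, P. Scott, *Least area incompressible surfaces in 3-manifolds*, Invent. Math. 71 (1983), 609–642.

[GL] M. Gromov, H. B. Lawson, *Positive scalar curvature and the Dirac operator on complete Riemannian manifolds*, Publ. Math. IHÉS 58 (1983), 83–196.

[GT] D. Gilbarg, N. Trudinger, *Elliptic Partial Differential Equations of Second Order*, Springer, 2001.

[HI] G. Huisken, T. Ilmanen, *The inverse mean curvature flow and the Riemannian Penrose inequality*, J. Differential Geom. 59 (2001), 353–437.

[K] M. Kervaire, *Smooth homology spheres and their fundamental groups*, Trans. Amer. Math. Soc. 144 (1969), 67–72.

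[LP] J. Li, D. Panigrahi, *Deterministic min-cut in poly-logarithmic max-flows*, FOCS 2020.

[LZ] C. Li, B. Zhang, *On the topology of stable minimal hypersurfaces in a homeomorphic $S^4$*, arXiv:2503.19313.

[M] F. Maggi, *Sets of Finite Perimeter and Geometric Variational Problems*, Cambridge University Press, 2012.

[Pe] G. Perelman, *Ricci flow with surgery on three-manifolds*, arXiv:math/0303109.

[Sh] B. Sharp, *Compactness of minimal hypersurfaces with bounded index*, J. Differential Geom. 106 (2017), 317–339.

[ShY] Y. Shen, R. Ye, *On stable minimal surfaces in manifolds of positive bi-Ricci curvatures*, Duke Math. J. 85 (1996), 109–116.

[Si] L. Simon, *Lectures on Geometric Measure Theory*, Australian National University, 1983.

[SS] R. Schoen, L. Simon, *Regularity of stable minimal hypersurfaces*, Comm. Pure Appl. Math. 34 (1981), 741–797.

[SY] R. Schoen, S.-T. Yau, *On the structure of manifolds with positive scalar curvature*, Manuscripta Math. 28 (1979), 159–183.

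[T] C. H. Taubes, *Gauge theory on asymptotically periodic 4-manifolds*, J. Differential Geom. 25 (1987), 363–430.

[W] B. White, *On the topological type of minimal submanifolds*, Topology 31 (1992), 445–448.
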